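\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\ILi}{\mathsf{IL}_\infty}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\oN}{\overline{N}}

\begin{document}

\title[The failure of Lindstr\"om's theorem]{The failure of Lindstr\"om's theorem for intuitionistic first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intuitionistic first-order logic has a proper extension, generated by one quantifier, which is compact, has the L\"owenheim--Skolem property, has a recursively enumerable set of validities, and is preserved under asimulations. Thus three classical forms of Lindstr\"om's theorem fail at once, and the Tarski union property cannot be removed from the known characterization of this logic. There are even two such extensions that no compact logic contains together. This holds with or without equality, for growing and for constant domains.

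\bigskip

\emph{Math subject classification:} 03C95, 03B20, 03B55.
\end{abstract}

\maketitle

\section{Introduction}

Lindstr\"om \cite{lin} proved that a logic which properly extends classical first-order logic, and has the usual closure properties, cannot combine the L\"owenheim--Skolem property with compactness. If its syntax is effective, it cannot combine that property with a complete proof procedure either. A third form of the theorem says that it cannot be both compact and invariant under back-and-forth systems (see \cite{bar}).

For a language interpreted in Kripke models, a result of this kind must include an invariance condition. Otherwise the classical language describing those models would be a counterexample. Van Benthem \cite{vanB} characterized basic modal logic by compactness and bisimulation invariance, among logics closed under relativization. Further results of this form were obtained for graded modal logic \cite{btv} and for first-order modal logic with constant domains \cite{zp}. To reach other languages, Otto and Piro \cite{otto} and Enqvist \cite{enq} added the Tarski union property (TUP), which says that truth is preserved in unions of elementary chains.

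The intuitionistic characterizations follow this second route, with asimulations \cite{o} in place of bisimulations. Badia and Olkhovikov \cite{bo} proved that intuitionistic propositional logic has no proper extension which is compact, is preserved under asimulations, and has the TUP. Olkhovikov, Badia and Zoghifard \cite{obz} proved the same for intuitionistic first-order logic, including its variants with equality and with constant domains. The three classical theorems above make no assumption about chains. One would therefore like to drop the TUP, or to replace it with the L\"owenheim--Skolem property or with axiomatizability.

We show that this is impossible. Intuitionistic first-order logic has a proper extension that is preserved under asimulations, is compact for theories of every size, has the L\"owenheim--Skolem property, and has recursively enumerable validities. The extension is generated by one explicitly defined quantifier, and it is closed under the connectives, the quantifiers, substitution and relativization. Nor is there a greatest logic with these properties: we give two such logics whose union is not even countably compact.

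The classical precedents each give up one of these requirements. Shelah's cofinality quantifiers \cite{sh} are compact, but do not always allow countable models. Without closure under negation there is no strongest compact logic with the L\"owenheim--Skolem property \cite{sv}. Our logics are closed under intuitionistic implication, and on one-world models they collapse to classical first-order logic.

The construction starts from a simple observation. In a saturated Kripke model one can insert a new world at the limit of a descending sequence of worlds without changing the value of any first-order formula. An infinitary formula can detect the new world. The difficulty comes from substitution: many instances of that formula may detect the same world, and compactness requires all the resulting dependencies between instances to be finitary. We arrange this by making the quantifier count limits. Treating quantified formulas as new atoms and then repairing the model is an idea taken from Keisler's weak models \cite{kei}.

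The paper is arranged as follows. Section \ref{S:Prel} fixes notation. Section \ref{S:Clocks} proves the lemmas on saturated models. Section \ref{S:Logics} defines the two logics and states the main theorem, which is proved in Section \ref{S:Proof}. Section \ref{S:Top} treats topological semantics. Section \ref{S:Prop} shows that the TUP is also needed in the propositional theorem, as it is stated in \cite{bo}.

\section{Preliminaries}\label{S:Prel}

A \emph{signature} $\Sigma$ is a set of constants and predicate letters, possibly of arity $0$. The language $\IL$ is built with $\bot,\top,\wedge,\vee,\to,\forall,\exists$. It may or may not contain equality; the proofs are the same.

A \emph{model} $\cM$ consists of a partial order of worlds, a classical $\Sigma$-structure $\mathfrak{A}_w$ with non-empty domain $D_w$ for each world $w$, and homomorphisms $h_{wv}:\mathfrak{A}_w\to\mathfrak{A}_v$ for $w\le v$, with $h_{ww}=\mathrm{id}$ and $h_{vu}h_{wv}=h_{wu}$. We use the same letter for $a\in D_w$ and for its images. Forcing, written $w\models\varphi(\bar a)$, has the usual Kripke clauses, and equality is identity in $D_w$.

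Throughout, $\bK$ is one of four classes: all models, or the models in which all maps $h_{wv}$ are injective, or surjective, or bijective. The second class gives growing domains and the last gives constant domains. Satisfiability, validity and equivalence refer to $\bK$.

A \emph{theory} is a pair $(\Gamma,\Delta)$ of sets of sentences. A world satisfies it if it forces all of $\Gamma$ and none of $\Delta$. As in \cite{bo,obz}, a logic is \emph{compact} if $(\Gamma,\Delta)$ is satisfiable whenever $(\Gamma_0,\Delta_0)$ is satisfiable for all finite $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$.

A model can be viewed as a classical structure with a sort of worlds and a sort of individuals. Then $\bK$ is an elementary class, and forcing of each $\IL$-formula is first-order definable. In particular, $\IL$ is compact. We call a model \emph{saturated} if this classical structure is $\aleph_1$-saturated. Every model has a saturated elementary extension. In a saturated model, every finitely satisfiable countable set of first-order conditions, with parameters and in countably many variables, is satisfiable \cite{ck}. This is what ``by saturation'' will mean.

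Let $\ILi$ extend $\IL$ with countable disjunctions, each formula having finitely many free variables. A world forces $\bigvee_k\varphi_k$ iff it forces some $\varphi_k$. A formula is \emph{derivable} if it has a proof in intuitionistic natural deduction with the introduction and elimination rules for $\bigvee$. Derivable formulas are valid.

\begin{definition}[cf. \cite{o,obz}]
An \emph{asimulation} between two models is a relation $Z$ linking pairs $(w,\bar a)$ in either model to pairs $(v,\bar b)$ in the other, such that $(w,\bar a)Z(v,\bar b)$ implies:
\begin{itemize}
\item every atomic formula true of $\bar a$ at $w$ is true of $\bar b$ at $v$;
\item for each $v'\ge v$ there is $w'\ge w$ with $(w',\bar a)Z(v',\bar b)$ and $(v',\bar b)Z(w',\bar a)$;
\item for each $a\in D_w$ there is $b\in D_v$ with $(w,\bar aa)Z(v,\bar bb)$;
\item for each $v'\ge v$ and $b\in D_{v'}$ there are $w'\ge w$ and $a\in D_{w'}$ with $(w',\bar aa)Z(v',\bar bb)$.
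\end{itemize}
A formula $\varphi$ is \emph{preserved} if $(w,\bar a)Z(v,\bar b)$ and $w\models\varphi(\bar a)$ imply $v\models\varphi(\bar b)$.
\end{definition}

\begin{lemma}\label{L:inf}
Every $\ILi$-formula is preserved under asimulations. Let $\Phi$ be a set of $\ILi$-formulas and $\kappa=|\Phi|+|\Sigma|+\aleph_0$. Then each world of a model in $\bK$ belongs to a submodel in $\bK$, with at most $\kappa$ worlds and individuals, in which the formulas of $\Phi$ keep their truth values.
\end{lemma}

\begin{proof}
The first claim is proved by induction on formulas. The four clauses handle atoms, $\to$, $\exists$ and $\forall$, and the other cases are immediate. For the second, translate the subformulas of $\Phi$ into classical $L_{\omega_1\omega}$ over the two-sorted structure. Then close the given world under Skolem functions for the fragment they generate, which has size at most $\kappa$.
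\end{proof}

\section{Clocks, rays and saturated models}\label{S:Clocks}

A \emph{family} is a pair $A=(U(x),T(x))$ of formulas with a distinguished variable $x$. Any other free variables are its parameters. We write $a\in A$ for $U(a)$ and $Aa$ for $T(a)$, and we use bounded quantifiers accordingly. Put
$$
A^0a:=Aa,\qquad A^{k+1}a:=\forall y{\in}A\,\bigl(Ay\vee(Ay\to A^ka)\bigr),\qquad N_Aa:=\bigvee_kA^ka.
$$
The step from $A^k$ to $A^{k+1}$ is the successor operation on Heyting algebras (see \cite{cc}), restricted to the values of $A$. The following are derivable, and we use them without comment:
$$
A^ka\to A^{k+1}a,\qquad (A^ka\to A^lb)\to(A^{k+1}a\to A^{l+1}b).
$$

\begin{definition}
The formula $\Cl(A)$ is the conjunction of:
\begin{align}
&\forall x,y{\in}A\,\bigl((Ay\to Ax)\vee(A^1x\to Ay)\bigr),\tag{C1}\\
&\forall x{\in}A\,\bigl((A^1x\to Ax)\to Ax\bigr),\tag{C2}\\
&\forall x{\in}A\,\exists y{\in}A\,(Ay\leftrightarrow A^1x),\tag{C3}\\
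&\forall x{\in}A\,\exists y{\in}A\,(Ax\leftrightarrow A^1y).\tag{C4}
\end{align}
A \emph{clock at} $v$ is a family $A$ of $\IL$-formulas, with parameters from $D_v$, such that $v\models\Cl(A)$. Its \emph{members at} $v$ are the $a\in D_v$ with $v\models a\in A$. It is \emph{running at} $v$ if $v\not\models Aa$ for some such $a$.
\end{definition}

By (C3), each $A^ka$ is equivalent to some $Ab$, so (C1) and (C2) apply to it. One may read $Aa$ as ``the moment $a$ has come'' and $A^ka$ as ``at most $k$ ticks remain until $a$''. The family $(\top,\top)$ is the \emph{trivial clock}.

\begin{example}\label{E:line}
Order $\omega\times\mathbb{Z}$ lexicographically, and use it both as the set of worlds and as a constant domain. Let $t\models T(a)$ iff $a\le t$, and put $A=(\top,T(x))$. Then $t\models A^1a$ iff every $y>t$ satisfies $a\le y$. So $A^ka$ is equivalent to $T(a-k)$, with subtraction in the second coordinate. It follows that $A$ is a clock at every world.
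\end{example}

When a world $v$ is fixed, we write $\varphi\preceq\psi$ for $v\models\varphi\to\psi$. We drop the subscript of $N$ when the clock is clear. For members $c,d$ of a clock $C$ at $v$, write
\begin{align*}
c\gg d\quad&\text{iff}\quad C^kc\preceq Cd\text{ for all }k,\text{ that is, }Nc\preceq Cd;\\
c\sim d\quad&\text{iff}\quad Cd\preceq C^kc\text{ and }Cc\preceq C^kd\text{ for some }k.
\end{align*}
Both relations persist to later worlds, and $\sim$ is an equivalence relation.

A \emph{ray above} $v$ is a sequence $w_0\ge w_1\ge\cdots$ of worlds $\ge v$. It \emph{converges to} $(C,c)$ if every $w_t$ forces $Nc$, but there is no $k$ such that all $w_t$ force $C^kc$.

\begin{lemma}\label{L:basic}
In any model, let $c,d$ be members of a clock $C$ at $v$.
\begin{enumerate}
\item If $v\not\models C^kc$, then some $w\ge v$ forces $C^{k+1}c$ but not $C^kc$.
\item Either $c\gg d$, or $Cd\preceq C^kc$ for some $k$. In the latter case $Nd\preceq Nc$.
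\item If $v\not\models Nc$, then $c\sim d$ iff $v\models Nc\leftrightarrow Nd$.
\item A ray above $v$ that converges to $(C,c)$ converges to $(C,d)$ iff $c\sim d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is (C2). For part 2, (C1) gives $Cd\preceq C^kc$ or $C^{k+1}c\preceq Cd$ for each $k$.

In parts 3 and 4, the implications from $c\sim d$ are immediate. For their converses it suffices, by part 2 and symmetry, to exclude $c\gg d$. In part 3, $c\gg d$ would give $Nd\preceq Cd$. This contradicts part 1, since $v\not\models Cd$. In part 4, it would make every world of the ray force $Cd$.
\end{proof}

Thus a ray above $v$ converges to at most one $\sim$-class of members of $C$ at $v$. We call this class its \emph{$C$-limit}. For a finite set $X$ of rays above $v$, let $\#_CX$ be the number of distinct $C$-limits of rays in $X$. These notions are relative to the base world $v$.

A \emph{stack above} $v$ is a sequence $(\rho_j)_{j<\omega}$ of rays above $v$ such that every world of $\rho_{j+1}$ is $\le$ every world of $\rho_j$. An infinite subsequence of a stack is a stack. For the rest of this section we work in a saturated model.

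\begin{lemma}\label{L:stacks}
Let $C$ be a clock at $v$.
\begin{enumerate}
\item Suppose that $i<j$ and that, in a stack above $v$, the ray $\rho_i$ converges to $(C,c)$ and $\rho_j$ converges to $(C,d)$. Then $c\gg d$ and $c\not\sim d$.
\item If $c_0\gg c_1\gg\cdots$ and $v$ forces no $Cc_j$, then there is a stack above $v$ in which each $\rho_j$ converges to $(C,c_j)$.
\item If $C$ is running at $v$, then there is a stack above $v$ in which every ray has a $C$-limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $Nd\preceq Nc$. Then the first world of $\rho_j$ forces some $C^kc$, and hence so do all worlds of $\rho_i$.

(2) We seek worlds $w_{j,t}\ge v$, decreasing as $(j,t)$ increases lexicographically, such that $w_{j,t}$ forces $C^{t+1}c_j$ but not $C^tc_j$. The formulas $C^tc_j$ increase under $\preceq$ with $(j,t)$, and $v$ forces none of them. For finitely many pairs $(j,t)$, we can therefore start at $v$ and move upwards by Lemma \ref{L:basic}.1, treating the largest pair first. Saturation gives the whole stack.

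(3) Suppose $v\not\models Cc$. Given $r$, put $c_r=c$, and use (C4) to choose $c_{r-1},\dots,c_0$ with $v\models C^rc_j\leftrightarrow Cc_{j+1}$. This shows that the hypothesis of part 2 is finitely satisfiable, so it is satisfiable by saturation.
\end{proof}

We now compare two clocks. Let $\Tr_k(A,B)$, read ``$A$ tracks $B$ within $k$ ticks'', be the conjunction of:
\begin{align}
&\forall z{\in}B\,\forall x{\in}A\,\bigl(Bz\vee A^kx\vee\exists y{\in}B\,((Ax\to By)\wedge(By\to A^kx))\bigr),\tag{T1}\\
&\forall z{\in}B\,\forall y{\in}B\,\bigl(Bz\vee B^ky\vee\exists x{\in}A\,((By\to Ax)\wedge(Ax\to B^ky))\bigr).\tag{T2}
\end{align}
Wherever $B$ is running, this says that each future interval of $k$ ticks of either clock contains a moment of the other. The next lemma shows that if all these first-order conditions fail, then counting limits tells the clocks apart.

\begin{lemma}\label{L:separate}
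Let $A,B$ be clocks at $v$ such that $v\not\models\Tr_k(A,B)$ for every $k$. Then there are a world $m\ge v$ at which $B$ is running, and stacks $(\rho_j)$, $(\sigma_j)$ above $m$, such that, with base world $m$,
$$
\#_A\{\rho_j,\sigma_j\}\ne\#_B\{\rho_j,\sigma_j\}\quad\text{for all }j.
$$
\end{lemma}

\begin{proof}
One of (T1), (T2) fails for infinitely many $k$. So we can list $A,B$ as $C,C'$ in such a way that, for arbitrarily large $k$, there are a world $m\ge v$ at which $B$ is running and a member $c$ of $C$ at $m$ with the following property: $m\not\models C^kc$, and no member $d$ of $C'$ at $m$ satisfies $Cc\preceq C'd\preceq C^kc$.

By saturation, there are $m\ge v$ at which $B$ is running and members $c,c^*,c_0,c_1,\dots$ of $C$ at $m$ such that, at $m$,
$$
c_0\gg c_1\gg\cdots,\qquad Cc\preceq Cc_j\preceq Cc^*,\qquad m\not\models Cc^*,
$$
and
\begin{equation}\label{E:gap}
\text{no member $d$ of $C'$ satisfies }Cc\preceq C'd\preceq Cc^*.
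\end{equation}
Indeed, the conditions whose indices and exponents are at most $r$ are met by taking $k\ge r^2$ above, with $Cc_j$ equivalent to $C^{jr}c$ and $Cc^*$ equivalent to $C^kc$.

By Lemma \ref{L:stacks}.2, take a stack above $m$ in which $\rho_j$ converges to $(C,c_j)$. If infinitely many $\rho_j$ have no $C'$-limit, keep only those and put $\sigma_j=\rho_j$. Otherwise, after discarding finitely many indices, each $\rho_j$ converges to some $(C',d_j)$. Then $d_j\gg d_{j+1}$ by Lemma \ref{L:stacks}.1. There are two cases.

\emph{Case 1:} $C'd_j\preceq Cc^*$ for all $j$. By \eqref{E:gap}, $Cc\not\preceq C'd_j$ for all $j$. The formulas $C'd_j$ increase with $j$, so by saturation some $u\ge m$ forces $Cc$ and no $C'd_j$. Take a stack above $u$ in which $\sigma_j$ converges to $(C',d_j)$. Since $u\models Cc_j$, the ray $\sigma_j$ does not converge to $(C,c_j)$.

\emph{Case 2:} for some $i$, some $u\ge m$ forces $C'd_i$ but not $Cc^*$. Then $u$ forces no $Cc_j$. Take a stack above $u$ in which $\sigma_j$ converges to $(C,c_j)$. For $j\ge i$ we have $u\models C'd_j$, so $\sigma_j$ does not converge to $(C',d_j)$.

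In either case, for all large $j$, the rays $\rho_j$ and $\sigma_j$ have the same limit for one clock. For the other clock, $\rho_j$ has a limit which $\sigma_j$ does not share. If infinitely many of these $\sigma_j$ have a limit for that other clock, keep those indices; the counts are then $1$ and $2$. If not, use a tail of $(\sigma_j)$ for both stacks; the counts are then $1$ and $0$.
\end{proof}

Let $S=\{2,6,10,\dots\}$ be the set of numbers congruent to $2$ modulo $4$. A \emph{constraint at} $v$ is a pair $(f,g)$, where $f$ is a finite partial function from $S$ to clocks at $v$, and $g$ is a finite set of pairs $(C,c)$ with $c$ a member of a clock $C$ at $v$. It is also a constraint at every later world. A finite set $X$ of rays above $v$ is \emph{$(f,g)$-admissible at} $v$ if:
\begin{itemize}
\item $\#_{f(l)}X\ne l$ for every $l\in\operatorname{dom}f$;
\item no ray in $X$ converges to an element of $g$.
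\end{itemize}

\begin{lemma}\label{L:count}
Let $(f,g)$ be a constraint at $v$ and let $n\in\operatorname{dom}f$. Let $B$ be a clock at $v$ with $v\not\models\Tr_k(f(n),B)$ for every $k$. Then at some $m\ge v$ there is an $(f,g)$-admissible set $X$ with $\#_BX=n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:separate} with $A=f(n)$, and put $X_j=\{\rho_j,\sigma_j\}$. By Lemma \ref{L:stacks}.3, take also a stack $(\tau_j)$ above $m$ whose rays all have $B$-limits. Let $C$ range over $B$ and the finitely many values of $f$.

By Lemma \ref{L:stacks}.1, at most one ray of a stack converges to any given pair. So only finitely many of our rays converge to elements of $g$, and each $X_j$ shares a $C$-limit with only finitely many $X_i$. Passing to subsequences, we may assume that none of our rays converges to an element of $g$, that distinct sets $X_j$ share no $C$-limit, and that the numbers
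$$
e_C=\#_CX_j\in\{0,1,2\}\qquad\text{and}\qquad\#_C\{\tau_j\}\in\{0,1\}
$$
do not depend on $j$. We have $e_A\ne e_B$.

If $e_B>0$, let $X$ be the union of $n/e_B$ of the sets $X_j$. Then $\#_CX=ne_C/e_B$. In particular, $\#_BX=n$ and $\#_{f(n)}X\ne n$. Every count lies in $\{0,n/2,n,2n\}$, whose only element in $S$ is $n$. So $X$ is admissible.

If $e_B=0$, let $X$ consist of $n$ of the rays $\tau_j$ together with $r$ of the sets $X_j$, where $r>\max\operatorname{dom}f$. Then $\#_BX=n$. If $e_{f(l)}>0$, as is the case for $l=n$, then $\#_{f(l)}X\ge r>l$. Otherwise $l\ne n$ and $\#_{f(l)}X\in\{0,n\}$. Again $X$ is admissible.
\end{proof}

\section{Two abstract intuitionistic logics}\label{S:Logics}

For a family $A$, define
$$
\oN_Aa:=\forall y{\in}A\,\bigl((N_Aa\to Ay)\to N_Ay\bigr),\qquad
H_Aa:=\oN_Aa\vee(\oN_Aa\to N_Aa).
$$
The implications $Na\to\oN a$ and $\oN a\to Ha$ are derivable. In the model built below, $\oN a$ will differ from $Na$ only at inserted limit worlds, and $Ha$ will say that no such world lies strictly ahead.

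For $n\ge1$, let $\Ex^A_n(x_1,\dots,x_n)$ be the conjunction of:
\begin{align*}
&Hx_i\leftrightarrow Hx_1\qquad(i\le n),\\
&(Nx_i\leftrightarrow Nx_j)\to Hx_1\qquad(i<j\le n),\\
&\forall y{\in}A\,\Bigl((Hy\leftrightarrow Hx_1)\to\Bigl(Hx_1\vee\bigvee_{i\le n}(Ny\leftrightarrow Nx_i)\Bigr)\Bigr).
\end{align*}
At a world where $Hx_1$ fails, this implies that exactly $n$ different values $Ny$ occur among the $y$ with $Hy\leftrightarrow Hx_1$. Now put
\begin{align*}
J_n(A)&:=\forall x_1,\dots,x_n{\in}A\,\bigl(\Ex^A_n(x_1,\dots,x_n)\to Hx_1\bigr),\\
E(A)&:=\forall x,y{\in}A\,\bigl((Ny\to\oN x)\to(Ny\vee(Ny\to Nx))\bigr),\\
P_1(A)&:=\Cl(A)\wedge\bigvee_{n\in S}J_n(A),\\
P_2(A)&:=P_1(A)\wedge E(A).
\end{align*}
Like a Jankov formula (see \cite{cz}), $J_n(A)$ forbids one finite configuration. The formula $E(A)$ serves to produce a second logic.

\begin{definition}
Extend the syntax of $\IL$ by the following rule: if $U,T,\chi$ are formulas, then so is $Qx(U,T;\chi)$, where $x$ is bound in $U$ and $T$. For $i=1,2$, the logic $\cL_i$ has this syntax and interprets
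$$
Qx(U,T;\chi)\quad\text{as}\quad P_i(U,T)\to\chi.
$$
\end{definition}

Thus $\cL_i$ has a finitary syntax and can be regarded as a fragment of $\ILi$. It has the usual properties of an abstract intuitionistic logic \cite{bo,obz}. Each formula contains finitely many symbols, and truth is invariant under isomorphism, expansion and renaming. The logic is closed under the connectives, the quantifiers, and substitution of formulas for predicate letters.

It is also closed under relativization, both of individuals and of worlds. All quantifiers in $P_i(U,T)$ are bounded by $U$. So to relativize $Q$ to a predicate $V$, one relativizes its arguments and conjoins $V(x)$ to the first. To relativize a formula to the worlds that do not force a sentence $\eta$, one replaces each atom $\alpha$, including $\bot$, by $\alpha\vee\eta$. This commutes with $Q$, whose definition contains no atoms of its own.

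\begin{theorem}\label{T:main}
For each of the four classes $\bK$, with or without equality, and for $i=1,2$, the following hold.
\begin{enumerate}
\item $\cL_i$ is preserved under asimulations.
\item $\cL_i$ is compact.
\item Every satisfiable $\cL_i$-theory in a signature $\Sigma$ has a model with at most $|\Sigma|+\aleph_0$ worlds and individuals.
\item In a recursive signature, the valid sentences of $\cL_i$ are recursively enumerable.
\item The $\cL_i$-sentence $Qx(\top,T(x);\bot)$, with $T$ a predicate letter, is not equivalent to any $\IL$-sentence.
\end{enumerate}
Moreover, no logic that is at least as expressive as both $\cL_1$ and $\cL_2$ is compact, even for countable theories.
\end{theorem}

\section{The proof of Theorem \ref{T:main}}\label{S:Proof}

We first establish three laws of $P_i$. We then show that they account for everything that can be expressed with $Q$.

\begin{proposition}\label{P:sound}
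For $i=1,2$, all $k$, and all families $A,B$ of $\ILi$-formulas, the following are derivable:
$$
P_i(\top,\top),\qquad P_i(A)\to\Cl(A),\qquad
P_i(A)\wedge\Cl(B)\wedge\Tr_k(A,B)\to P_i(B).
$$
\end{proposition}

\begin{proof}
The first two are immediate. For the third, we reason intuitionistically from $\Cl(A)$, $\Cl(B)$ and $\Tr_k(A,B)$. Every case distinction below eliminates a disjunction. The letters $a,c$ range over $A$, and $b,d$ over $B$.

\emph{Step 1. If $Bb\to A^la$, then $N_Bb\to N_Aa$. If $Aa\to B^lb$, then $N_Aa\to N_Bb$.}

Assume $Bb\to A^la$. We claim that $B^1b\to A^{l+k+1}a$. Choose $c$ with $Ac\leftrightarrow A^{l+1}a$, and apply (T1) with $z=b$ and $x=c$. In the cases $Bb$ and $A^kc$, we have $A^{l+k+1}a$ outright. In the third case we have $d$ with
$$
A^{l+1}a\to Bd\qquad\text{and}\qquad Bd\to A^{l+k+1}a.
$$
By (C1), either $B^1b\to Bd$ or $Bd\to Bb$. The former gives the claim. The latter gives $A^{l+1}a\to A^la$, hence $A^la$ by (C2), and the claim follows again.

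Iterating with (C3), we obtain $B^jb\to A^{l+j(k+1)}a$ for every $j$. Hence $N_Bb\to N_Aa$. The second assertion is proved in the same way from (T2), still with $z=b$.

Say that $a$ and $b$ \emph{match} if $N_Aa\leftrightarrow N_Bb$. By Step 1, the witnesses in (T1) and (T2) match the given elements. Using (T1) with $z=d$, and (T2) with $z=y=b$, we obtain
\begin{align}
&Bd\ \vee\ N_Aa\ \vee\ \exists b\,(a\text{ and }b\text{ match}),\label{E:m1}\\
&N_Bb\ \vee\ \exists a\,(a\text{ and }b\text{ match}).\label{E:m2}
\end{align}

\emph{Step 2. If $a$ and $b$ match, then $\oN_Aa\leftrightarrow\oN_Bb$, and hence $H_Aa\leftrightarrow H_Bb$.}

Assume $\oN_Bb$ and $N_Aa\to Ac$. We must prove $N_Ac$. Apply (T1) with $z=b$ and $x=c$. If $Bb$, then $N_Aa$, and so $Ac$. If $A^kc$, we are done. In the third case we have $d$ with $Ac\to Bd$ and $Bd\to A^kc$. Then $N_Bb\to Bd$, so $\oN_Bb$ gives $N_Bd$, and Step 1 gives $N_Ac$. The converse is symmetric, using (T2) with $z=y$.

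\emph{Step 3. $J_n(A)$ implies $J_n(B)$.}

Assume $J_n(A)$ and $\Ex^B_n(b_1,\dots,b_n)$. We must prove $H_Bb_1$. Apply \eqref{E:m2} to each $b_j$. Any of the cases $N_Bb_j$ gives $H_Bb_j$, and so $H_Bb_1$. In the remaining case each $b_j$ matches some $a_j$. By Step 2 and $J_n(A)$, it suffices to prove $\Ex^A_n(a_1,\dots,a_n)$.

The first two groups of conjuncts transfer by Step 2. For the last conjunct, assume $H_Aa\leftrightarrow H_Aa_1$, and apply \eqref{E:m1} with $d=b_1$. Each of $Bb_1$ and $N_Aa$ gives $H_Aa_1$. If $a$ matches $b$, then $H_Bb\leftrightarrow H_Bb_1$. The last conjunct of $\Ex^B_n$ then gives $H_Bb_1$ or some $N_Bb\leftrightarrow N_Bb_j$. Hence $H_Aa_1$ or $N_Aa\leftrightarrow N_Aa_j$, as required.

\emph{Step 4. $E(A)$ implies $E(B)$.}

Assume $N_Bd\to\oN_Bb$, and apply \eqref{E:m2} to $b$ and to $d$. Each of $N_Bb$ and $N_Bd$ gives $N_Bd\vee(N_Bd\to N_Bb)$. In the remaining case both elements have matches, and the same conclusion follows from $E(A)$ and Step 2.
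\end{proof}

We turn to the model construction. Fix a saturated model $\cM\in\bK$ with a least world $v_0$. Suppose that at each world some clocks are \emph{marked}. We assume that marked clocks remain marked at later worlds, and that the trivial clock is always marked.

We build a tree $\cM^*$ with three kinds of nodes: \emph{ordinary nodes}, \emph{test nodes} and \emph{limit nodes}. Nodes of the first two kinds carry a triple $(v,f,g)$. Here $v$ is a world of $\cM$, called the \emph{label}, and $(f,g)$ is a constraint at $v$ in which all values of $f$ are marked. Limit nodes are labelled by rays. The root is an ordinary node carrying $(v_0,\emptyset,\emptyset)$, and the following rules create new nodes.
\begin{enumerate}[(a)]
\item An ordinary node carrying $(v,f,g)$ has an ordinary child carrying $(v',f',g)$ for each $v'\ge v$ and each finite extension $f'$ of $f$ whose values are marked at $v'$.
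\item It also has a test child for each clock $B$ at $v$ and each set $X$ that is $(f,g)$-admissible at $v$. We say that this child \emph{watches} $B$ and the values of $f$, and we call the elements of $X$ its rays. It carries $(v,f,g')$. The set $g'$ is obtained from $g$ by adding, for each watched clock $C$ and each $C$-limit of a ray in $X$, one pair $(C,c)$ representing that limit.
\item This test node has an ordinary child carrying $(v,f,g')$, and a limit child labelled $\rho$ for each $\rho\in X$.
\item If $\rho=(w_t)_{t<\omega}$, this limit child has an ordinary child carrying $(w_t,f,g')$ for each $t$.
\end{enumerate}
Order the nodes by $\nu\le\nu'$ iff $\nu'$ is $\nu$ or a descendant of $\nu$. Note that $f$ and $g$ only grow along a branch.

The structure at a node labelled $v$ is a copy of $\mathfrak{A}_v$. The structure at a limit node labelled $(w_t)$ is the inverse limit of the $\mathfrak{A}_{w_t}$. Its elements are the sequences $(a_t)$ with $a_t\in D_{w_t}$ and $a_t=h_{w_{t+1}w_t}(a_{t+1})$, and an atomic formula holds iff it holds in every coordinate. The maps along the edges are those of $\cM$, the canonical maps from $\mathfrak{A}_v$ into the inverse limits, and the projections. Between nodes labelled by worlds, their composites are the maps of $\cM$.

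We have $\cM^*\in\bK$. Injectivity is clearly inherited. Suppose that the maps of $\cM$ are surjective. Given $(a_t)$, some element of $D_v$ is mapped to any prescribed finite set of its coordinates, so by saturation one is mapped to all of them. Thus the canonical map is surjective. Each projection is surjective because its composite with that map is.

\begin{lemma}\label{L:truth}
An $\IL$-formula with parameters holds at a node labelled $v$ iff it holds at $v$ in $\cM$. It holds at a limit node labelled $(w_t)$ iff it holds at every $w_t$ in $\cM$.
\end{lemma}

\begin{proof}
Say that a ray forces a formula if all its worlds do. Forcing by labels then persists along the edges of the tree. We show by induction that it agrees with forcing in $\cM^*$. Atoms and conjunctions are immediate, as are $\vee$ and $\exists$ at nodes labelled by worlds.

If all $w_t$ force $\varphi\vee\psi$, then one disjunct is forced by infinitely many $w_t$, and hence by all. Suppose that all $w_t$ force $\exists x\varphi$. A witness at $w_r$ and its images give compatible witnesses at $w_0,\dots,w_r$. By saturation there is a compatible sequence of witnesses, which is an element of the inverse limit. The converse directions are clear.

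If the label of $\nu$ forces $\varphi\to\psi$ or $\forall x\varphi$, then so do the labels of all $\nu'\ge\nu$. The induction hypothesis then shows that $\nu$ forces the formula. If the label does not force it, then $\cM$ has a counterexample at a world $v'$ lying above the label, or above a world of the label if that is a ray. By (a), (c) and (d), some ordinary $\nu'\ge\nu$ is labelled $v'$. This node gives a counterexample in $\cM^*$.
\end{proof}

In particular, if a node fails to force an $\IL$-formula, then so does some ordinary node above it. The relations $\gg$ and $\sim$ at a node labelled $v$ are the same as at $v$.

\begin{lemma}\label{L:limits}
Let $c$ be a member of a clock $C$ at a node $\nu$ of $\cM^*$.
\begin{enumerate}
\item If $\nu$ is not a limit node, then $\nu\models\oN c$ iff $\nu\models Nc$.
\item If $\nu$ is a limit node, then $\nu\models\oN c$ iff all its children force $Nc$.
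\item $\nu\not\models Hc$ iff some test node $\mu\ge\nu$ has a ray converging to $(C,c)$.
\end{enumerate}
Moreover, $\nu\models E(C)$ for every clock $C$ at $\nu$.
\end{lemma}

\begin{proof}
(1) Suppose that $\nu\not\models Nc$, and let $v$ be its label. By saturation there is a member $d$ at $v$ with $c\gg d$ and $v\not\models Nd$. Indeed, finitely many of these conditions are met when $Cd$ is equivalent to $C^kc$ with $k$ large. By Lemma \ref{L:truth}, $d$ refutes $\oN c$ at $\nu$.

(2) One direction follows from persistence and part 1. Suppose that all children force $Nc$. Then all proper descendants force $\oN c$, so only $\nu$ itself needs checking. If $\nu\models Nc\to Cd$, then all children force $Cd$. By Lemma \ref{L:truth}, $\nu$ forces $Cd$, and hence $Nd$.

(3) Suppose $\nu\not\models Hc$. Then some $\lambda\ge\nu$ forces $\oN c$ but not $Nc$, and $\lambda\ne\nu$ because $\nu\not\models\oN c$. By part 1, $\lambda$ is a limit node. Its parent is a test node $\mu\ge\nu$. By part 2 and Lemma \ref{L:truth}, the label of $\lambda$ converges to $(C,c)$.

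Conversely, given such a $\mu$, the corresponding limit child forces $\oN c$ but not $Nc$. So $\mu$ forces neither $\oN c\to Nc$ nor $Nc$. By part 1, $\mu\not\models Hc$, and hence $\nu\not\models Hc$.

Finally, suppose that $E(C)$ fails. Then, for some members $c,d$, some node forces $Nd\to\oN c$ but neither $Nd$ nor $Nd\to Nc$. By Lemma \ref{L:basic}.2, $c\gg d$ there. By Lemma \ref{L:basic}.1, some later node forces $C^1d$ but not $Cd$, and we may take it to be ordinary. It forces $\oN c$, hence $Nc$ by part 1, hence $Cd$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:test}
Let $\mu$ be a test node with set of rays $X$, and let $C$ be a clock it watches. Suppose that some ray in $X$ converges to $(C,c_1)$. Then $n=\#_CX$ iff $\mu\models\Ex^C_n(c_1,\dots,c_n)$ for some members $c_2,\dots,c_n$ at $\mu$.
\end{lemma}

\begin{proof}
Call a member $c$ at $\mu$ \emph{hit} if some ray in $X$ converges to $(C,c)$. If $c$ is hit, then the constraint of $\mu$ contains a pair $(C,c')$ with $c'\sim c$. By admissibility and Lemma \ref{L:basic}.4, no test node strictly above $\mu$ has a ray converging to $(C,c)$. So, by Lemma \ref{L:limits}.3, $Hc$ fails at $\mu$ and holds at all its proper descendants. Conversely, if $Hc$ behaves in this way, then the test node given by Lemma \ref{L:limits}.3 must be $\mu$, and $c$ is hit.

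Thus $c$ is hit iff $\mu\models Hc\leftrightarrow Hc_1$. Since $Hc_1$ holds at every proper descendant, the other conjuncts of $\Ex^C_n$ need to be checked only at $\mu$. Hit elements $c$ satisfy $\mu\not\models Nc$, so Lemma \ref{L:basic}.3 applies to them. It follows that $\mu\models\Ex^C_n(c_1,\dots,c_n)$ iff the $c_j$ are hit, are pairwise inequivalent under $\sim$, and represent every $\sim$-class of hit elements. The number of these classes is $\#_CX$.
\end{proof}

\begin{proposition}\label{P:tree}
Let $\nu$ be an ordinary node labelled $v$, and let $B$ be a clock at $v$.
\begin{enumerate}
\item If $B$ is marked at $v$, then some ordinary child of $\nu$ labelled $v$ forces both $P_1(B)$ and $P_2(B)$.
\item If $\nu\models P_1(B)$, then $v\models\Tr_k(A,B)$ for some $k$ and some $A$ marked at $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu$ carry $(v,f,g)$.

(1) Choose $n\in S\setminus\operatorname{dom}f$, and let $\nu'$ be the ordinary child labelled $v$ which extends $f$ by $n\mapsto B$. It forces $\Cl(B)$ and $E(B)$, by Lemmas \ref{L:truth} and \ref{L:limits}. Suppose that it does not force $J_n(B)$. Then some $\mu\ge\nu'$ forces some $\Ex^B_n(b_1,\dots,b_n)$ but not $Hb_1$. By Lemma \ref{L:limits}.3 and persistence, we may take $\mu$ to be a test node with a ray converging to $(B,b_1)$. This node watches $B$. By Lemma \ref{L:test}, its set $X$ of rays has $\#_BX=n$, contrary to admissibility.

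(2) Let $\nu\models J_n(B)$ with $n\in S$. We may assume that $n\in\operatorname{dom}f$, since otherwise we can pass to the child labelled $v$ which assigns the trivial clock to $n$. Suppose that $v\not\models\Tr_k(f(n),B)$ for every $k$, and take $m$ and $X$ from Lemma \ref{L:count}. Then $\nu$ has an ordinary child carrying $(m,f,g)$, which has a test child $\mu$ for $B$ and $X$. By Lemmas \ref{L:test} and \ref{L:limits}.3, $\mu$ forces some $\Ex^B_n(b_1,\dots,b_n)$ but not $Hb_1$. This contradicts $\nu\models J_n(B)$.
\end{proof}

We can now reduce both logics to $\IL$. Given $\Sigma$, add a predicate letter $p_A$ for every family $A=(U,T)$ of $\Sigma$-formulas in the language with $Q$. Its arity is the length of the list $\bar y$ of parameters of $A$. Define a translation $\varphi\mapsto\varphi^\circ$ into $\IL$ which fixes atoms, commutes with the operations of $\IL$, and has
$$
\bigl(Qx(U,T;\chi)\bigr)^\circ:=p_A(\bar y)\to\chi^\circ.
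$$
Write $A^\circ=(U^\circ,T^\circ)$. Let $\Ax$ consist of the universal closures of
\begin{gather*}
p_{(\top,\top)},\qquad p_A(\bar y)\to\Cl(A^\circ),\\
p_A(\bar y)\wedge\Cl(B^\circ)\wedge\Tr_k(A^\circ,B^\circ)\to p_B(\bar z),
\end{gather*}
for all $A,B,k$, with the parameters $\bar y$ of $A$ and $\bar z$ of $B$ renamed apart. Neither the translation nor $\Ax$ depends on $i$.

\begin{proposition}\label{P:complete}
For $i=1,2$, a theory $(\Gamma,\Delta)$ is $\cL_i$-satisfiable iff $(\Gamma^\circ\cup\Ax,\Delta^\circ)$ is $\IL$-satisfiable.
\end{proposition}

\begin{proof}
Given an $\cL_i$-model of $(\Gamma,\Delta)$, interpret each $p_A$ as $P_i(A)$. Then each $\varphi^\circ$ is equivalent to $\varphi$, and $\Ax$ holds by Proposition \ref{P:sound}.

Conversely, let $v_0$ satisfy $(\Gamma^\circ\cup\Ax,\Delta^\circ)$ in $\cM\in\bK$. We may assume that $v_0$ is the least world and that $\cM$ is saturated. Mark at $v$ the families $A^\circ$ with parameters $\bar d$ for which $v\models p_A(\bar d)$. By $\Ax$, these are clocks and include the trivial clock. Form $\cM^*$.

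We show by induction that each $\cL_i$-formula $\varphi$ is equivalent to $\varphi^\circ$ throughout $\cM^*$. Only $Q$ needs attention. By the induction hypothesis, we must compare the implications
$$
P_i(A^\circ)\to\chi^\circ\qquad\text{and}\qquad p_A\to\chi^\circ,
$$
where parameters are suppressed. Since $\chi^\circ$ is an $\IL$-formula, each of them fails at a node iff some ordinary node $\nu$ above it forces the antecedent but not $\chi^\circ$.

Suppose that such a $\nu$ forces $P_i(A^\circ)$. Then $A^\circ$ is a clock at its label. By Proposition \ref{P:tree}.2 and the third group of axioms, the label forces $p_A$, and so does $\nu$. Suppose instead that $\nu$ forces $p_A$. By Proposition \ref{P:tree}.1, some child with the same label forces $P_i(A^\circ)$. By Lemma \ref{L:truth}, this child does not force $\chi^\circ$. So the two implications fail at the same nodes.

By Lemma \ref{L:truth}, the root of $\cM^*$ satisfies $(\Gamma^\circ,\Delta^\circ)$. Hence it satisfies $(\Gamma,\Delta)$.
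\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Parts 1 and 3 follow from Lemma \ref{L:inf}. Part 2 follows from Proposition \ref{P:complete} and the compactness of $\IL$. By the same proposition, $\varphi$ is valid iff every world forcing $\Ax$ forces $\varphi^\circ$. This is a question of classical first-order consequence from an effectively given set of axioms, which proves part 4.

Let $\theta_i$ be the sentence $\theta=Qx(\top,T(x);\bot)$ as interpreted in $\cL_i$. Thus $\theta_i$ is $\neg P_i(A)$ for $A=(\top,T(x))$. We evaluate it in the model of Example \ref{E:line}, which belongs to all four classes. Write $|a|$ for the first coordinate of $a$. Then
$$
t\models Na\ \text{ iff }\ |a|\le|t|,\qquad
t\models\oN a\ \text{ iff }\ |a|\le|t|+1.
$$
For the second equivalence, note that when $|b|>|t|$, we have $t\models Na\to Ab$ iff $|b|<|a|$.

It follows that $Ha$ is equivalent to $\oN a$. So if $t$ forces $Ha_1\leftrightarrow Ha_2$ but not $Ha_1$, then $|a_1|=|a_2|$, and $t$ forces $Na_1\leftrightarrow Na_2$. Thus $J_2(A)$ and $P_1(A)$ hold everywhere. On the other hand, $E(A)$ fails at every $t$: take $|y|=|t|+1$ and $|x|=|t|+2$. Hence every world of this model forces $\neg\theta_1$ and $\theta_2$.

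By Proposition \ref{P:complete}, the two logics have the same valid sentences. If $\theta\leftrightarrow\chi$ were valid in one of them for some $\IL$-sentence $\chi$, it would be valid in both. Then $\theta_1$ and $\theta_2$ would be equivalent, which they are not. This proves part 5.

For the last assertion, let $R$ be a ternary predicate letter. Let $\Xi$ consist of $\Cl(A)$, the sentence $\forall x\forall y\exists zR(x,y,z)$, and, for all $k$, the universal closures of
$$
\bigl(R(x,y,z)\wedge(A^{2k}x\to Ay)\bigr)\to\bigl(Ay\vee((A^kx\to Az)\wedge(A^kz\to Ay))\bigr).
$$
The sentences with $k\le r$ hold in an expansion of our example. Namely, let $R(a,b,c)$ hold iff $c=b+l$, where $l$ is the largest number in $\{0,\dots,r\}$ with $b+2l\le a$, and $l=0$ if there is none. If a world forces $A^{2k}a\to Ab$ but not $Ab$, then $b+2k\le a$. So $l\ge k$ and $b+k\le c\le a-k$, as required. Hence $\Xi\cup\{\neg\theta_1,\theta_2\}$ is finitely satisfiable.

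However, $\Xi$ entails $E(A)$. Otherwise some world forces $\Xi$ and $Nb\to\oN a$, but neither $Nb$ nor $Nb\to Na$. There we have $a\gg b$ by Lemma \ref{L:basic}.2, and $\Xi$ supplies $c$ with $a\gg c\gg b$. By Lemma \ref{L:basic}.1, a later world forces $A^1b$ but not $Ab$. That world forces $\oN a$, hence $Nc$, hence $Ab$, a contradiction. So $\Xi$ entails $\theta_1\leftrightarrow\theta_2$, and the countable set $\Xi\cup\{\neg\theta_1,\theta_2\}$ is unsatisfiable.
\end{proof}

\section{A topological form of the main theorem}\label{S:Top}

The quantifier $Q$ is defined by a formula of $\ILi$. It therefore has a meaning in every structure given by an inhabited sheaf over a topological space or a complete Heyting algebra, and derivable formulas are valid in these structures \cite{fs}. Over a space, a point forces a sentence if it lies in the open set that is the value of the sentence. Kripke models are the special case in which the open sets are the upward closed subsets of a partial order.

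\begin{corollary}
Let $\bK$ be the class of all models. For an $\cL_i$-theory $(\Gamma,\Delta)$, the following are equivalent:
\begin{enumerate}
\item it is satisfied at a world of a Kripke model;
\item it is satisfied at a point of a sheaf model over a topological space;
\item $\bigwedge\Gamma_0\to\bigvee\Delta_0$ is not derivable for any finite $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$.
\end{enumerate}
In particular, $\cL_i$ has the same valid sentences over Kripke models, over topological spaces and over complete Heyting algebras.
\end{corollary}

\begin{proof}
The preceding remarks give $1\Rightarrow2\Rightarrow3$. Suppose that 1 fails. By Proposition \ref{P:complete} and the strong completeness of $\IL$ for Kripke models \cite{tvd}, some $\bigwedge\Gamma_0^\circ\to\bigvee\Delta_0^\circ$ has an intuitionistic proof from $\Ax$. Substitute $P_i(A)$ for each $p_A$ in this proof. Each $\varphi^\circ$ becomes $\varphi$, and the axioms become derivable by Proposition \ref{P:sound}. So 3 fails.
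\end{proof}

Thus $\cL_i$ remains a compact proper extension of $\IL$, with small models and recursively enumerable validities, when all topological models are admitted.

\section{The propositional case}\label{S:Prop}

An abstract propositional logic in the sense of \cite{bo} assigns formulas to vocabularies monotonically and is closed under $\wedge,\vee,\to$. Each formula depends on finitely many letters, and truth is invariant under isomorphism and expansion. Closure under renaming of letters is not required. In that framework, inserting limit worlds gives a much shorter argument.

\begin{theorem}\label{T:prop}
Intuitionistic propositional logic has a proper extension, in the sense of \cite{bo}, that is compact and preserved under asimulations.
\end{theorem}

\begin{proof}
We use the disjunction property, the finite model property, and the fact that there are infinitely many inequivalent formulas in one letter \cite{cz}.

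Enumerate the non-theorems in the letter $p$, and let $\beta_n$ be the disjunction of the first $n+1$ of them. Each $\beta_n$ fails at the root of a finite model $F_n$. In any finite model, two inequivalent formulas in $p$ have the same value. Their biconditional is a non-theorem, so some $\beta_n$ holds throughout the model. Choose $m(t)$ such that $\beta_{m(t)}$ holds throughout $F_0,\dots,F_t$.

Let $\Psi$ be the set of non-theorems in $p,q,r$, and put
$$
\gamma:=\Bigl(q\to\bigvee_n\beta_n\Bigr)\to\bigvee_n(q\to\beta_n),\qquad
\delta:=\gamma\vee\bigvee\Psi.
$$
By saturation, $\gamma$ holds throughout every saturated model. Let $\cL$ have $\delta$ as an additional atom in every vocabulary containing $p,q,r$. This is an abstract logic, and it is preserved under asimulations by the induction used for Lemma \ref{L:inf}. Let $^\circ$ replace $\delta$ by a new letter $s$, and let $\Lambda=\{\psi\to s:\psi\in\Psi\}$.

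\emph{Claim.} $(\Gamma,\Delta)$ is $\cL$-satisfiable iff $(\Gamma^\circ\cup\Lambda,\Delta^\circ)$ is satisfiable.

From left to right, interpret $s$ as $\delta$. Conversely, take a saturated model whose least world satisfies $(\Gamma^\circ\cup\Lambda,\Delta^\circ)$. Let $v\not\models s$, so that $v$ forces no member of $\Psi$. We find a ray $(w_t)$ above $v$ such that
$$
w_t\models\varphi_t:=r\wedge(q\to\beta_{m(t)}),\qquad
w_t\not\models\psi_t:=q\vee(q\to\beta_t).
$$
Put $\xi_0:=\varphi_0\to\psi_0$ and $\xi_{t+1}:=\varphi_{t+1}\to(\psi_{t+1}\vee\xi_t)$. A world refutes $\xi_l$ iff suitable worlds $w_l\le\dots\le w_0$ exist above it. Such worlds exist in a finite model: take a chain $w_l<\dots<w_0$ on which $p$ is false, place a copy of $F_t$ above each $w_t$, make $q$ true exactly on these copies, and make $r$ true everywhere. So $\xi_l\in\Psi$, and $v$ refutes every $\xi_l$. Saturation gives the ray.

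For each such $v$, add a world $u_v$. Its proper predecessors are the worlds $\le v$, and its proper successors are the worlds above some $w_t$. It forces the letters that all $w_t$ force. Those successors force $r$, hence $s$, so they lie below no new world, and the order remains transitive. As in Lemma \ref{L:truth}, finitary formulas keep their values at old worlds, and hold at $u_v$ iff they hold at all $w_t$.

Now $s$ and $\delta$ agree everywhere. An old world forcing $s$ sees no new world, so it forces $\gamma$. A new world forces $r$, and hence both $s$ and $\delta$. An old world $v\not\models s$ forces no member of $\Psi$. It also refutes $\gamma$, because $u_v$ forces $q\to\bigvee_n\beta_n$ but no $q\to\beta_n$. This proves the Claim, and compactness follows.

By the disjunction property and compactness, some world of a saturated model refutes all of $\Psi$. It forces $\delta$, so $\delta$ is not equivalent to a non-theorem in $p,q,r$. Also, $(\Lambda,\{s\})$ is finitely satisfiable, since $s$ can be read as a finite disjunction of members of $\Psi$. By compactness and the Claim, $\delta$ is not valid. Hence the extension is proper.
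\end{proof}

Unlike the logics of Theorem \ref{T:main}, this logic is not closed under renaming. Theorem \ref{T:prop} makes no claim about propositional logics that are.

\section{Conclusion}

Compactness, the L\"owenheim--Skolem property, axiomatizability and preservation under asimulations do not determine intuitionistic first-order logic, even when taken together. They do not determine a greatest extension of it either. The Tarski union property is therefore an essential hypothesis of the theorem in \cite{obz}, and also of the theorem in \cite{bo} as stated there.

Two questions remain. Our construction uses branching at the test nodes, so it leaves open whether a similar extension exists over linearly ordered models, that is, for first-order G\"odel logic. We also do not know whether Craig interpolation can replace the Tarski union property in a characterization of intuitionistic first-order logic.

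\begin{thebibliography}{99}

\bibitem{bo} G. Badia and G. Olkhovikov, A Lindstr\"om theorem for intuitionistic propositional logic, \emph{Notre Dame Journal of Formal Logic} 61 (2020), 11--30.

\bibitem{bar} J. Barwise, Axioms for abstract model theory, \emph{Annals of Mathematical Logic} 7 (1974), 221--265.

\bibitem{vanB} J. van Benthem, A new modal Lindstr\"om theorem, \emph{Logica Universalis} 1 (2007), 125--138.

\bibitem{btv} J. van Benthem, B. ten Cate and J. V\"a\"an\"anen, Lindstr\"om theorems for fragments of first-order logic, \emph{Logical Methods in Computer Science} 5(3:3) (2009), 1--27.

\bibitem{cc} X. Caicedo and R. Cignoli, An algebraic approach to intuitionistic connectives, \emph{Journal of Symbolic Logic} 66 (2001), 1620--1636.

\bibitem{cz} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{ck} C. C. Chang and H. J. Keisler, \emph{Model Theory}, third edition, North-Holland, 1990.

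\bibitem{enq} S. Enqvist, A general Lindstr\"om theorem for some normal modal logics, \emph{Logica Universalis} 7 (2013), 233--264.

\bibitem{fs} M. P. Fourman and D. S. Scott, Sheaves and logic, in \emph{Applications of Sheaves}, Lecture Notes in Mathematics 753, Springer, 1979, 302--401.

\bibitem{kei} H. J. Keisler, Logic with the quantifier ``there exist uncountably many'', \emph{Annals of Mathematical Logic} 1 (1970), 1--93.

\bibitem{lin} P. Lindstr\"om, On extensions of elementary logic, \emph{Theoria} 35 (1969), 1--11.

\bibitem{o} G. Olkhovikov, Model-theoretic characterization of intuitionistic predicate formulas, \emph{Journal of Logic and Computation} 24 (2014), 809--829.

\bibitem{obz} G. Olkhovikov, G. Badia and R. Zoghifard, A Lindstr\"om theorem for intuitionistic first-order logic, \emph{Annals of Pure and Applied Logic} 174 (2023), 103346.

\bibitem{otto} M. Otto and R. Piro, A Lindstr\"om characterisation of the guarded fragment and of modal logic with a global modality, in \emph{Advances in Modal Logic} 7, 2008, 273--287.

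\bibitem{sh} S. Shelah, Generalized quantifiers and compact logic, \emph{Transactions of the American Mathematical Society} 204 (1975), 342--364.

\bibitem{sv} S. Shelah and J. V\"a\"an\"anen, Positive logics, \emph{Archive for Mathematical Logic} 62 (2023), 207--223.

\bibitem{tvd} A. S. Troelstra and D. van Dalen, \emph{Constructivism in Mathematics}, North-Holland, 1988.

\bibitem{zp} R. Zoghifard and M. Pourmahdian, First-order modal logic: frame definability and Lindstr\"om theorems, arXiv:1602.00201.

\end{thebibliography}

\end{document}
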